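\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=22truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),nosep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}

\newcommand{\A}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathfrak{d}}
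\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Sind}{\mathbf{Sind}}
\newcommand{\Cospan}{\mathbf{Cospan}}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\colim}{colim}

\title{Sifted colimits need exactly $\dd$ countable shapes beyond the filtered ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sifted colimit, generalized variety, finitely accessible category, dominating number}
\subjclass[2020]{18C35, 18A30, 18N60, 03E17}

\begin{document}

\begin{abstract}
We show that the least number of countable sifted shapes that must be added to filtered colimits to obtain all sifted colimits is the dominating number $\dd$, both for categories and for $\infty$-categories. For categories we give an explicit optimal family. The same number of shapes is needed to build every generalized variety from its finitely presentable objects.
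\end{abstract}

\maketitle

\section{Introduction}

A small category is \emph{filtered} if colimits of that shape commute with finite limits in $\Set$, and \emph{sifted} if they commute with finite products. The free cocompletions of a small category $\cC$ under these two kinds of colimits are full subcategories $\Ind(\cC)\subseteq\Sind(\cC)$ of the presheaf category $\Psh(\cC)$. Up to equivalence, the categories $\Ind(\cC)$ are the finitely accessible categories, and the categories $\Sind(\cC)$ are the \emph{generalized varieties} of Ad\'amek and Rosick\'y \cite{AR01}.

Sifted colimits are usually understood through the slogan that they are filtered colimits of reflexive coequalizers. This is a theorem in the presence of finite coproducts \cite[Corollary~7.4]{ARV11} or of pullbacks \cite[Theorem~5.1]{Che21}. It fails in general \cite[Example~2.3(4)]{AR01}, \cite[Section~1]{ARV10}. The shape responsible for that failure is finite, however, so one might hope that a few more shapes would repair the slogan. A related hope, that generalized varieties are at least finitely accessible \cite[4.9(1)]{AR01}, was recently refuted by Kawase \cite{Kaw26}.

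These counterexamples show that something is missing, but they do not say what. To make the problem precise, let $\Phi$ be a set of sifted categories, and consider the following properties, which concern existence, preservation and generation.
\begin{enumerate}
\item[(E)] Every category with filtered colimits and $\Phi$-colimits has sifted colimits.
\item[(P)] Every functor between categories with sifted colimits that preserves filtered colimits and $\Phi$-colimits preserves sifted colimits.
\item[(G)] Every generalized variety is the closure of its finitely presentable objects under filtered colimits and $\Phi$-colimits.
\end{enumerate}
The \emph{size} of $\Phi$ is the total number of morphisms of its members.

\begin{question*}
Which shapes should $\Phi$ contain in order to have these properties, and how small can it be?
\end{question*}

The counterexamples of \cite{ARV10} concern (E) and (P) for the reflexive pair, and Kawase's theorem says that (G) fails for $\Phi=\varnothing$. At the other extreme, the set of all countable sifted categories, taken up to isomorphism, has all three properties; compare \cite[Remark~4.8(2)]{AR01} and \cite[Example~4.11(2)]{Ten25}. We know of no earlier result that rules out, for instance, the set of all finite sifted categories.

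The answer involves a cardinal characteristic of the continuum. For $f,g\in\N^\N$, write $g\le^*f$ if $g(n)\le f(n)$ for all but finitely many $n$. A set $F\subseteq\N^\N$ is \emph{dominating} if every $g$ satisfies $g\le^*f$ for some $f\in F$. The \emph{dominating number} $\dd$ is the least cardinality of a dominating set. One has $\aleph_1\le\dd\le2^{\aleph_0}$, and the equality $\dd=\aleph_1$ is independent of ZFC \cite{Bla10}.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item A set of sifted categories of size less than $\dd$ has none of the properties (E), (P), (G).
\item There are explicit countable sifted categories $\Z_f$ $(f\in\N^\N)$ such that each of (E), (P), (G) holds for $\{\Z_f\mid f\in F\}$ if and only if $F$ is dominating.
\item For $\infty$-categories, too, the least size of a set of sifted shapes satisfying (E), or (P), is $\dd$, and it is attained by a set of countable shapes.
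\end{enumerate}
\end{theorem*}

By (i), no countable list of countable shapes repairs the slogan. All the finite, finitely presented and computable sifted categories together are not enough, even if we start from all finitely presentable objects and iterate transfinitely. Part (ii) provides a correct slogan: every sifted colimit is a filtered colimit of colimits of the shapes $\Z_f$. These shapes can be merged into a single one, and whether a single shape of cardinality $\aleph_1$ suffices is independent of ZFC (Corollary~\ref{cor:single}). In the language of Rezk \cite{Rez22}, part (iii) counts the generators of the regular class of sifted $\infty$-categories over that of the filtered ones.

The reason for the theorem is that any two cospans from the same objects of a sifted category are joined by a zigzag, and the lengths of these zigzags have a rate of growth. In Section~\ref{sec:counter} we detect this rate with a category of finite lists of shrinking real intervals. A short zigzag of small intervals cannot travel far. Hence colimits of slowly growing shapes never identify disjoint intervals, although some sifted colimit does. The key step is Proposition~\ref{prop:closed}. In Section~\ref{sec:shapes} we build $\Z_f$ by freely adjoining zigzags of lengths prescribed by $f$. Section~\ref{sec:higher} replaces this free construction by a compactness argument.

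The plan of grading a category by levels, and forcing the finitely presentable objects to have bounded level, comes from \cite{Kaw26}, although our mechanism for doing so is different. Our intervals are a variant of the formal balls of domain theory \cite{EH98}, and Section~\ref{sec:higher} borrows Boolean products from universal algebra \cite{BW79}.

\section{Counterexamples}\label{sec:counter}

We use two standard facts. First, a small category is sifted if and only if it is non-empty and, for all objects $a,a'$, the category $\Cospan(a,a')$ of cospans $a\to\cdot\leftarrow a'$ is connected \cite[Theorem~2.15]{ARV11}. In particular, any finitely many objects of a sifted category map to a common object. Second, $\Sind(\cC)$ consists of the presheaves $P$ whose category of elements $\int P$ is sifted, and it is closed in $\Psh(\cC)$ under sifted colimits \cite[Theorem~2.6]{AR01}.

Fix a strictly decreasing sequence $\eps=(\eps_n)_{n\in\N}$ of positive reals tending to $0$, and put $\eps_\infty=0$.

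\begin{construction}[The category $\A=\A_\eps$]
Order the set $\N\times\Q_{<0}$ by
\[
(n,q)\preceq(m,r)\iff(n=m\text{ and }q\le r)\ \text{ or }\ (n<m\text{ and }q<r).
\]
Every finite subset has upper bounds with arbitrarily large first coordinate.

An object of $\A$ is a triple $a=(n,q,c)$, where $(n,q)\in\N\times\Q_{<0}$ and $c=(c_1,\dots,c_k)$ is a finite, possibly empty, list of rationals. We call $(n,q)$ the \emph{index} and $n$ the \emph{level} of $a$, and we write
\[
q_a=q,\qquad T(a)=\{1,\dots,k\},\qquad I_a(i)=[c_i-\eps_n,\,c_i+\eps_n]\subseteq\R .
\]
There are no morphisms $a\to b$ unless the index of $a$ is $\preceq$ that of $b$. In that case, a morphism is a map $\varphi\colon T(a)\to T(b)$ such that $I_b(\varphi(i))\subseteq I_a(i)$ for all $i$. Morphisms compose as maps. Thus $\A$ is a countable category and $T\colon\A\to\Set$ is a functor.
\end{construction}

\begin{lemma}\label{lem:sifted}
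The category $\A$ is sifted. Moreover, the nerve of each $\Cospan(a,a')$ is weakly contractible.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ have $k$ and $k'$ intervals. Let $R\subseteq\Cospan(a,a')$ be the full subcategory of cospans whose vertex has $k+k'$ intervals and whose legs are $i\mapsto i$ and $i\mapsto k+i$. The inclusion of $R$ has a right adjoint. It sends a cospan with vertex $(m,r,d)$ and legs $\varphi,\varphi'$ to the cospan in $R$ with vertex
\[
\bigl(m,r,(d_{\varphi(1)},\dots,d_{\varphi(k)},d_{\varphi'(1)},\dots,d_{\varphi'(k')})\bigr).
\]
So it suffices to treat $R$.

For an object $b$, let $B(b)$ be the product of the interiors of its intervals, and put $C=B(a)\times B(a')\subseteq\R^{k+k'}$. Then $R$ is the poset of objects $b$ with $k+k'$ intervals such that $B(b)\subseteq C$ and the index of $b$ lies above those of $a$ and $a'$. We have $b\le b'$ when the index of $b$ is $\preceq$ that of $b'$ and $B(b')\subseteq B(b)$.

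For $z\in C$, the subposet $R_z=\{b\mid z\in B(b)\}$ is non-empty and directed. Indeed, to bound a finite subset, take an upper bound of all the indices involved whose level $m$ is large, and take a rational centre within distance less than $\eps_m$ of $z$. Hence the non-empty open boxes $B(b)$ cover $C$, and two boxes that meet belong to the same component of $R$. Since $C$ is connected, so is $R$.

The second assertion is needed only in Section~\ref{sec:higher}. By \cite[Theorem~A.3.1]{Lur17}, a space is the homotopy colimit of a diagram of open subsets provided that, for each point, the full subcategory of those containing it is weakly contractible. This applies to the diagram $B$ on $R^{\mathrm{op}}$. As $C$ and all the boxes are contractible, the nerve of $R$ is weakly contractible.
\end{proof}

\begin{notation}
For $P\in\Sind(\A)$ and $X\colon\A\to\Set$, put $P\otimes X=\colim_{(a,p)\in\int P}X(a)$. This preserves colimits of presheaves in $P$, and it preserves colimits and finite products in $X$. The \emph{level} $\lv(P)\in\N\cup\{\infty\}$ is the supremum of the levels of the objects $a$ with $P(a)\ne\varnothing$.

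For $n\in\N$, let $H_n\colon\A\to\Set$ be a singleton on objects of level at least $n$ and empty elsewhere. If $n\le\lv(P)$, then $P\otimes H_n$ is subterminal and non-empty. Therefore the projection gives a bijection
\begin{equation}\label{eq:high}
P\otimes(X\times H_n)\cong P\otimes X\qquad(n\le\lv(P)).
\end{equation}
\end{notation}

\begin{definition}[Tame objects]
An element $\xi\in P\otimes T$ is a class of triples $(a,p,i)$ with $p\in P(a)$ and $i\in T(a)$. Let $I_P(\xi)$ be the intersection of the intervals $I_a(i)$ over all representatives of $\xi$. We call $P\in\Sind(\A)$ \emph{tame} if every $I_P(\xi)$ is non-empty.
\end{definition}

For a morphism $u\colon P\to Q$ in $\Sind(\A)$, we clearly have
\begin{equation}\label{eq:mono}
\lv(P)\le\lv(Q),\qquad I_Q(u\xi)\subseteq I_P(\xi).
\end{equation}
In particular, an object that maps to a tame object is tame.

\begin{lemma}\label{lem:tame}\leavevmode
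\begin{enumerate}
\item Every object of $\Sind(\A)$ of finite level is tame. In particular, representables are tame.
\item If $P$ is tame, then each $I_P(\xi)$ is a compact interval of length $2\eps_{\lv(P)}$.
\item The terminal presheaf $1$ belongs to $\Sind(\A)$ and is not tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\lv(P)=n<\infty$. A morphism between objects of level $n$ preserves intervals, since nested intervals of the same length are equal. By \eqref{eq:high} for $X=T$, all representatives of $\xi$ of level $n$ thus have the same interval. Since $\int P$ has cospans, every representative maps to one of level $n$, and so its interval contains this common interval. Hence $I_P(\xi)$ is that interval. If $\lv(P)=\infty$, then $\xi$ has representatives of arbitrarily large level by \eqref{eq:high}, so $I_P(\xi)$ has at most one point. This proves (i) and (ii).

We have $1\in\Sind(\A)$ by Lemma~\ref{lem:sifted}. If $c,c'\in\Q$ and $|c-c'|\le\eps_0-\eps_1$, then both $(0,-2,(c))$ and $(0,-2,(c'))$ map to $(1,-1,(c))$. Hence the objects $(0,-2,(c))$, for $c\in\Q$, all represent the same element of $1\otimes T$. Their intervals have no common point.
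\end{proof}

The second coordinate of the index serves only to prove the next statement.

\begin{proposition}\label{prop:fp}
Every finitely presentable object of $\Sind(\A)$ has finite level, and hence is tame.
\end{proposition}

\begin{proof}
For $j\ge1$, let $S_j\colon\A\to\A$ be the functor $(n,q,c)\mapsto(n,q-1/j,c)$. The identity maps of the sets $T(a)$ give natural transformations $S_j\to S_{j+1}\to\mathrm{id}$. For $P\in\Sind(\A)$, put
\[
P_j=\colim_{(b,p)\in\int P}\A(-,S_jb)\ \in\Sind(\A).
\]
These objects form a chain with a cocone to $P$.

Suppose $\lv(P)=\infty$. We claim that this cocone is a colimit. Fix an object $a$ of level $n$, and let $X=\A(a,-)$ and $X'=\colim_j\A(a,S_j-)$. Then $X'$ is a subfunctor of $X$, with $X'(b)=X(b)$ if $q_a<q_b$ and $X'(b)=\varnothing$ otherwise. The definition of $\preceq$ gives $X'\times H_{n+1}=X\times H_{n+1}$. By \eqref{eq:high}, the map
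\[
\colim_jP_j(a)=P\otimes X'\longrightarrow P\otimes X=P(a)
\]
is bijective, as claimed.

If $P$ were also finitely presentable, its identity would factor through some $P_j$, giving a morphism $P\to P_j$. Let $q^*=\sup\{q_a\mid P(a)\ne\varnothing\}$, which is a real number. Whenever $P(a)\ne\varnothing$, we would have $P_j(a)\ne\varnothing$. Then $a$ maps to some $S_jb$ with $P(b)\ne\varnothing$, so $q_a\le q^*-1/j$. This contradicts the definition of $q^*$.
\end{proof}

We next measure the growth of zigzags. The \emph{length} of a zigzag is its number of morphisms. An object $v$ lies \emph{between} $t$ and $t'$ if there exist morphisms $t\to v\to t'$.

\begin{definition}[Slow categories]
Let $t$ be an object of a sifted category $\cU$, and let $\Pi$ be a finite set of parallel pairs with codomain $t$. A function $L\in\N^\N$ is a \emph{modulus} for $(t,\Pi)$ if there is a chain $t\to t_0\to t_1\to\cdots$, with composites $h_k\colon t\to t_k$, that has the following property. For every $k$ and every pair $x,y\colon w\to t$ in $\Pi$, the objects $h_kx$ and $h_ky$ of $w/\cU$ are joined by a zigzag of length at most $L(k)$, all of whose objects $w\to v$ have $v$ between $t_k$ and $t_{k+1}$.

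We call $\cU$ \emph{$\eps$-slow} if every $(t,\Pi)$ has a modulus $L$ with $\liminf_kL(k)\eps_k=0$.
\end{definition}

\begin{lemma}\label{lem:modulus}
In a sifted category, every $(t,\Pi)$ has a modulus. Filtered categories are $\eps$-slow.
\end{lemma}

\begin{proof}
Put $h_0=1_t$. Given $h_k$, join the cospans $(h_kx,1)$ and $(h_ky,1)$ by a zigzag in $\Cospan(w,t_k)$, for each pair in $\Pi$. Let $L(k)$ bound the lengths of these zigzags. Each vertex that occurs receives a morphism from $t_k$. Choose $t_{k+1}$ receiving morphisms from $t_k$ and from all these vertices. The first legs of the cospans then form the required zigzags.

In a filtered category, choose $h_0$ coequalizing every pair in $\Pi$ and continue with identities. Then $L=0$ is a modulus.
\end{proof}

\begin{proposition}\label{prop:closed}
The tame objects are closed in $\Sind(\A)$ under colimits of $\eps$-slow shapes.
\end{proposition}

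\begin{proof}
Let $\cU$ be $\eps$-slow, and let $D\colon\cU\to\Sind(\A)$ be a diagram of tame objects with colimit $P$. Put $Y(u)=Du\otimes T$, so that $P\otimes T=\colim Y$. For $\xi\in Y(u)$, write $I(\xi)=I_{Du}(\xi)$. Every element of $P(a)$ comes from some $Du(a)$. Together with \eqref{eq:mono}, this shows that $I_P(\theta)$ is the intersection of the intervals $I(\xi)$ over all $u$ and all $\xi\in Y(u)$ mapping to $\theta$.

Suppose that some $I_P(\theta)$ is empty. Compact intervals that meet pairwise have a common point. So there are $\xi\in Y(u)$ and $\xi'\in Y(u')$ mapping to $\theta$ such that $I(\xi)$ and $I(\xi')$ are at distance $\delta>0$. Choose a zigzag
\[
u=u_0\leftarrow w_1\to u_1\leftarrow\cdots\leftarrow w_r\to u_r=u'
\]
and elements $\xi_j\in Y(u_j)$, $\eta_j\in Y(w_j)$ such that $\xi_0=\xi$, $\xi_r=\xi'$, and $\eta_j$ maps to $\xi_{j-1}$ and to $\xi_j$. Choose morphisms $g_j\colon u_j\to t$ to a common object. Composition gives parallel pairs $x_j,y_j\colon w_j\to t$ with
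\[
x_j\eta_j=g_{j-1}\xi_{j-1},\qquad y_j\eta_j=g_j\xi_j .
\]
Let $L$ be a modulus for these pairs with $\liminf_kL(k)\eps_k=0$, witnessed by $h_k\colon t\to t_k$. Put $n_k=\lv(Dt_k)$.

Fix $k$. Apply the zigzag from $h_kx_j$ to $h_ky_j$ to the element $\eta_j$, and concatenate the results over $j$. We obtain a zigzag of elements of $Y$, of length at most $rL(k)$, from $h_kg_0\xi$ to $h_kg_r\xi'$. By \eqref{eq:mono} and Lemma~\ref{lem:tame}(ii), its intervals have these properties:
\begin{enumerate}[label=(\alph*)]
\item they are non-empty, and of any two consecutive ones, one contains the other;
\item their lengths lie between $2\eps_{n_{k+1}}$ and $2\eps_{n_k}$;
\item the first is contained in $I(\xi)$ and the last in $I(\xi')$.
\end{enumerate}

If $n_k=n_{k+1}$, then all these intervals are equal by (a) and (b), contradicting (c). Thus the sequence $(n_k)$ is strictly increasing, so $n_k\ge k$ for all $k$. By (a) and (b), consecutive midpoints in the $k$th zigzag differ by at most $\eps_k$. Now (c) yields $\delta\le rL(k)\eps_k$ for every $k$, contradicting the choice of $L$.
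\end{proof}

\begin{proposition}\label{prop:fail}
If every member of $\Phi$ is $\eps$-slow, then $\Phi$ has none of the properties (E), (P), (G).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:modulus} and Proposition~\ref{prop:closed}, the full subcategory $\mathscr T\subseteq\Sind(\A)$ of tame objects is closed under filtered colimits and $\Phi$-colimits. It contains the finitely presentable objects by Proposition~\ref{prop:fp}, but it does not contain $1$. So (G) fails.

The Yoneda embedding $\A\to\mathscr T$ is a sifted diagram. A cocone under it would be a morphism from $1$ to a tame object, and there is none by \eqref{eq:mono}. So (E) fails.

Define $\chi\colon\Sind(\A)\to\Set$ by sending tame objects to $\varnothing$ and the others to a singleton. This is a functor by \eqref{eq:mono}. Let $D$ be a diagram of $\eps$-slow shape. As the shape is sifted, $\colim\chi D$ has at most one element. It is empty exactly when all values of $D$ are tame, that is, exactly when $\colim D$ is tame. Hence $\chi$ preserves filtered colimits and $\Phi$-colimits. It does not preserve the colimit $1$ of the Yoneda embedding, so (P) fails.
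\end{proof}

\begin{theorem}\label{thm:lower}
Let $\Phi$ be a set of sifted categories of size less than $\dd$. Then there is a sequence $\eps$ such that all members of $\Phi$ are $\eps$-slow. Hence $\Phi$ has none of the properties (E), (P), (G).
\end{theorem}

\begin{proof}
Since $\dd$ is uncountable, the members of $\Phi$ contain fewer than $\dd$ pairs $(t,\Pi)$ in total. Choose a modulus $L$ for each. The functions $k\mapsto kL(k)$ do not form a dominating set. So there is $g\in\N^\N$ such that, for each chosen $L$, we have $g(k)>kL(k)$ for infinitely many $k$. Enlarge $g$ to be positive and strictly increasing, and put $\eps_k=1/g(k)$. Then $L(k)\eps_k<1/k$ infinitely often.
\end{proof}

\section{A generating family of shapes}\label{sec:shapes}

Every countable filtered category receives a final functor from the chain $\omega$. We now construct categories that play this role for sifted categories. For a cospan $(a,b)$ and a morphism $g$ out of its vertex, write $g(a,b)=(ga,gb)$.

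\begin{definition}
Let $x,y\colon w\to t$ and $\tau\colon t\to t'$ be morphisms, and let $\ell\in\N$. An \emph{$\ell$-bridge from $x$ to $y$ over $\tau$} consists of objects $v_0,\dots,v_\ell$ and morphisms
\[
a_i\colon w\to v_i,\qquad b_i\colon t\to v_i,\qquad\lambda_i,\rho_i\colon v_i\to t'\qquad(0\le i\le\ell)
\]
such that
\begin{equation}\label{eq:bridge}
\begin{gathered}
\tau(x,1)=\lambda_0(a_0,b_0),\qquad\rho_\ell(a_\ell,b_\ell)=\tau(y,1),\\
\rho_i(a_i,b_i)=\lambda_{i+1}(a_{i+1},b_{i+1})\qquad(0\le i<\ell).
\end{gathered}
\end{equation}
\end{definition}

An $\ell$-bridge gives a zigzag
\[
(x,1)\to\tau(x,1)\leftarrow(a_0,b_0)\to\cdots\leftarrow(a_\ell,b_\ell)\to\tau(y,1)\leftarrow(y,1)
\]
of length $2\ell+4$ in $\Cospan(w,t)$, whose vertices lie between $t$ and $t'$. An $\ell$-bridge can be \emph{padded} to an $(\ell+1)$-bridge by putting $v_{\ell+1}=t$, $(a_{\ell+1},b_{\ell+1})=(y,1)$ and $\lambda_{\ell+1}=\rho_{\ell+1}=\tau$.

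\begin{construction}[The categories $\Z_f$]
Let $f\in\N^\N$. We define finite acyclic directed graphs $G_0\subseteq G_1\subseteq\cdots$ with distinguished vertices $z_n\in G_n$. The graph $G_0$ consists of $z_0$ alone. To obtain $G_{n+1}$ from $G_n$, add:
\begin{enumerate}
\item a vertex $z_{n+1}$ and an edge $\tau_n\colon z_n\to z_{n+1}$;
\item a vertex $e_n$ and two edges $\alpha_n,\beta_n\colon e_n\to z_{n+1}$;
\item for each ordered pair $x,y$ of parallel paths in $G_n$ ending at $z_n$, new vertices $v_i$ and new edges $a_i,b_i,\lambda_i,\rho_i$ arranged as in an $f(n)$-bridge from $x$ to $y$ over $\tau_n$.
\end{enumerate}
Let $\Z_f$ be the category generated by $\bigcup_nG_n$ subject to the relations \eqref{eq:bridge} for all these bridges.
\end{construction}

Every new edge ends at a new vertex. Hence every path ending in $G_n$ lies in $G_n$. Moreover, a path uses at most two edges from each stage, and every vertex of $G_n$ has a path to $z_n$.

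\begin{lemma}\label{lem:Z}
The category $\Z_f$ is countable and sifted. Every $(t,\Pi)$ in it has a modulus of the form $k\mapsto2f(n+k)+4$ for some $n$.
\end{lemma}

\begin{proof}
The category is countable and non-empty, and any finitely many objects map to a common $z_n$. By construction, any two parallel morphisms with codomain $z_n$ are joined by an $f(n)$-bridge over $\tau_n$.

Two cospans from $w$ and $w'$ map to cospans $(x,x')$ and $(y,y')$ with a common vertex $z_n$. Take the zigzag from $(x,1)$ to $(y,1)$ and precompose its second legs with $x'$. This joins $(x,x')$ to $(y,x')$. Symmetrically, $(y,x')$ is joined to $(y,y')$. Thus $\Z_f$ is sifted. The stated modulus is witnessed by a chain $t\to z_n\to z_{n+1}\to\cdots$.
\end{proof}

\begin{proposition}\label{prop:final}
For every countable sifted category $\cS$, there is $h\in\N^\N$ such that a final functor $\Z_f\to\cS$ exists whenever $h\le^*f$.
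\end{proposition}

\begin{proof}
List the objects of $\cS$ as $o_0,o_1,\dots$, allowing repetitions. Also list the triples $(m,x,y)$, where $m\in\N$ and $x,y$ are parallel morphisms of $\cS$, so that each occurs infinitely often.

We first choose, independently of $f$, objects $s_n$, morphisms $\sigma_n\colon s_n\to s_{n+1}$, finite sets $E_n$ of morphisms, and numbers $h(n)$. Let $s_0$ be arbitrary and $E_0=\varnothing$. Given $s_n$ and $E_n$, let $M_n$ be the finite set consisting of $1_{s_n}$ and all composites of between $1$ and $2n$ members of $E_n$. For each parallel pair $x,y\colon w\to s_n$ in $M_n$, choose a zigzag
\[
(x,1)=c_0\leftarrow d_0\to c_1\leftarrow\cdots\leftarrow d_\ell\to c_{\ell+1}=(y,1)
\]
in $\Cospan(w,s_n)$. Choose an object $s_{n+1}$ receiving a morphism $\sigma_n$ from $s_n$, a morphism from $o_n$, and a morphism from the vertex of every $c_i$ in every chosen zigzag. For $c_0$ and $c_{\ell+1}$, use $\sigma_n$. Composing with these morphisms turns each zigzag into an $\ell$-bridge over $\sigma_n$, with $(a_i,b_i)=d_i$. Let $h(n)$ bound all these numbers $\ell$ and all earlier values of $h$.

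If the $n$th triple $(m,x,y)$ has $m\le n$ and $x,y$ have codomain $s_m$, put
\[
x_n=\sigma_n\cdots\sigma_mx,\qquad y_n=\sigma_n\cdots\sigma_my .
\]
Otherwise put $x_n=y_n=\sigma_n$. Let $E_{n+1}$ consist of $E_n\cup M_n\cup\{\sigma_n,x_n,y_n\}$ and the morphisms of the chosen bridges. This completes the recursion. Note that the morphisms of these bridges still lie in $E_{n+1}$ after any amount of padding.

Now let $h\le^*f$. As $h$ is non-decreasing, there is $N$ with $h(n)\le f(N+n)$ for all $n$. Send all vertices of $G_N$ to $s_0$ and all its edges to $1_{s_0}$. Suppose that this assignment has been extended to $G_{N+n}$, with $z_{N+n}\mapsto s_n$ and with the edges outside $G_N$ sent into $E_n$. Then every path ending at $z_{N+n}$ is sent into $M_n$. Extend the assignment to $G_{N+n+1}$ as follows. Send $\tau_{N+n},\alpha_{N+n},\beta_{N+n}$ to $\sigma_n,x_n,y_n$, and send the bridge attached to two paths to the chosen bridge between their images, padded to an $f(N+n)$-bridge. The new edges go into $E_{n+1}$, and the relations \eqref{eq:bridge} hold. We obtain a functor $K\colon\Z_f\to\cS$.

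It remains to show that each comma category $o/K$ is connected. It is non-empty because $o$ is some $o_n$. Any two of its objects map to objects $(z_{N+m},x)$ and $(z_{N+m},y)$ with the same $m$. Choose $n\ge m$ such that the $n$th triple is $(m,x,y)$. Then
\[
(z_{N+m},x)\to(z_{N+n+1},x_n)\leftarrow(e_{N+n},1_o)\to(z_{N+n+1},y_n)\leftarrow(z_{N+m},y)
\]
is a zigzag in $o/K$.
\end{proof}

The passage to uncountable shapes is a standard L\"owenheim--Skolem argument.

\begin{lemma}\label{lem:LS}
A sifted category $\cS$ is a directed union of countable sifted subcategories $\cS_M$, indexed by the non-empty finite sets $M$ of its morphisms. For a diagram $D$ on $\cS$, we have $\colim_{\cS}D\cong\colim_M\colim_{\cS_M}D$ whenever the right-hand side exists.
\end{lemma}

\begin{proof}
Choose a cospan from each pair of objects, and a zigzag between each two cospans from the same pair. Let $\cS_M$ be the least subcategory that contains $M$ and is closed under these choices. It is countable and sifted. A cocone on $\cS$ is the same as a compatible family of cocones on the subcategories $\cS_M$, which gives the formula.
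\end{proof}

\begin{theorem}\label{thm:upper}
Let $F\subseteq\N^\N$. Each of the properties (E), (P), (G) holds for $\Phi=\{\Z_f\mid f\in F\}$ if and only if $F$ is dominating.
\end{theorem}

\begin{proof}
Suppose $F$ is dominating. By Proposition~\ref{prop:final}, each $\cS_M$ in Lemma~\ref{lem:LS} receives a final functor from a member of $\Phi$. That lemma therefore constructs the colimit of any sifted diagram as a directed colimit of $\Phi$-colimits of objects of the diagram. This gives (E) and (P). It also gives (G), since every object of $\Sind(\cC)$ is a sifted colimit of representables, and these are finitely presentable.

Suppose $F$ is not dominating. Choose a non-decreasing $g$ such that each $f\in F$ satisfies $f(m)<g(m)$ for infinitely many $m$, and put
\[
\eps_k=\frac1{(k+1)(g(2k)+1)} .
\]
Fix $f\in F$ and $n\in\N$. For infinitely many $k\ge n$ we have $f(n+k)<g(n+k)\le g(2k)$, and hence $(2f(n+k)+4)\eps_k\le4/(k+1)$. By Lemma~\ref{lem:Z}, every member of $\Phi$ is $\eps$-slow. Now apply Proposition~\ref{prop:fail}.
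\end{proof}

A family of shapes can always be replaced by one shape.

\begin{lemma}\label{lem:merge}
Let $\kappa$ be an infinite cardinal, and let $(\cS_i)_{i<\kappa}$ be countable sifted categories. There is a sifted category with at most $\kappa$ morphisms that has a final functor to each $\cS_i$.
\end{lemma}

\begin{proof}
Choose a base object in each $\cS_i$. Let $\cU\subseteq\prod_i\cS_i$ consist of the objects and morphisms that equal the base object, respectively its identity, in all but finitely many coordinates. This is a directed union of finite products of sifted categories, so it is sifted by the cospan criterion. For each $i$ we have $\cU\cong\cS_i\times\cU'$, where $\cU'$ is likewise sifted, hence connected. So the projection to $\cS_i$ is final.
\end{proof}

\begin{corollary}\label{cor:single}
For each of (E), (P), (G), the least cardinality of a sifted category $\cU$ such that $\{\cU\}$ has that property is $\dd$. In particular, the existence of such a category of cardinality $\aleph_1$ is independent of ZFC.
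\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:lower} and~\ref{thm:upper} with Lemma~\ref{lem:merge}.
\end{proof}

The \emph{bounding number} $\bb$, the least cardinality of a subset of $\N^\N$ with no $\le^*$-upper bound, has a dual description. Recall that $\bb$ is uncountable \cite{Bla10}.

\begin{corollary}
Call a sifted category $\cS$ \emph{countably reducible} if there is a countable sifted category $\cU$ such that every category with filtered colimits and $\cU$-colimits has $\cS$-colimits. The least cardinality of a sifted category that is not countably reducible is $\bb$.
\end{corollary}

\begin{proof}
If $\cS$ has cardinality less than $\bb$, then there are fewer than $\bb$ subcategories $\cS_M$ in Lemma~\ref{lem:LS}. One function $f$ bounds the functions that Proposition~\ref{prop:final} assigns to them, and we may take $\cU=\Z_f$.

Conversely, choose an unbounded set $B$ of $\bb$ positive, strictly increasing functions. Apply Lemma~\ref{lem:merge} to the categories $\A_{1/g}$ $(g\in B)$ to obtain $\cS$. Let $\cU$ be countable and sifted, and choose a modulus $L$ for each of its countably many pairs $(t,\Pi)$. The functions $kL(k)$ have a common $\le^*$-bound, which some $g\in B$ exceeds infinitely often. Then $\cU$ is $(1/g)$-slow. The corresponding category of tame objects has filtered colimits and $\cU$-colimits. It lacks a colimit of shape $\A_{1/g}$, and hence one of shape $\cS$.
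\end{proof}

\section{The case of \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:higher}

We model $\infty$-categories by quasi-categories, and we measure size by counting simplices. We use the following facts from \cite{Lur09}, where final maps are called cofinal.
\begin{itemize}[nosep]
\item A map $U\to S$ of quasi-categories is final if and only if $U\times_SS_{s/}$ is weakly contractible for every vertex $s$ (Theorem~4.1.3.1). Restriction along such a map does not change colimits (Proposition~4.1.1.8).
\item A quasi-category $S$ is sifted if it is non-empty and its diagonal is final (Definition~5.5.8.1). The second condition says that every $S_{a/}\times_SS_{b/}$ is weakly contractible. Sifted quasi-categories are weakly contractible (Proposition~5.5.8.7).
\item A colimit over a directed union of simplicial subsets can be constructed as the directed colimit of the colimits over those subsets (Section~4.2.3, in particular Corollary~4.2.3.10).
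\end{itemize}

\begin{definition}
A \emph{test} consists of finite simplicial sets $K,L_0,L_1,\dots$, maps $K\to L_l$, and maps $L_{l+1}\to L_l$ under $K$. A simplicial set $S$ \emph{passes} the test if every map $K\to S$ extends along $K\to L_l$ for some $l$, and hence for all larger $l$.
\end{definition}

\begin{lemma}\label{lem:tests}
There is a countable set of tests such that the simplicial sets passing all of them are exactly the sifted quasi-categories.
\end{lemma}

\begin{proof}
Non-emptiness and the inner horn conditions are tests with constant $L_l$. By \cite{Kan57}, a simplicial set $X$ is weakly equivalent to the Kan complex $\Ex^\infty X=\colim_k\Ex^kX$, where $\Ex$ is right adjoint to the subdivision functor $\sd$. So $X$ is weakly contractible if and only if, for every map $\sd^k\partial\Delta^n\to X$, there is $l$ such that the composite $\sd^{k+l}\partial\Delta^n\to\sd^k\partial\Delta^n\to X$ extends to $\sd^{k+l}\Delta^n$.

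A map $J\to S_{a/}\times_SS_{b/}$ is a map from the join $\partial\Delta^1\star J$ to $S$ that sends the two cone points to $a$ and $b$. The remaining condition is therefore expressed by the tests, indexed by $n,k\ge0$, in which $K=\partial\Delta^1\star\sd^k\partial\Delta^n$ and $L_l$ is the pushout of
\[
K\longleftarrow\partial\Delta^1\star\sd^{k+l}\partial\Delta^n\longrightarrow\partial\Delta^1\star\sd^{k+l}\Delta^n .
\]
The natural maps $\sd^{k+l+1}\to\sd^{k+l}$ induce the maps $L_{l+1}\to L_l$.
\end{proof}

\begin{proposition}\label{prop:higher}
There is a set of at most $\dd$ countable sifted quasi-categories such that every countable sifted quasi-category receives a final map from one of them.
\end{proposition}

\begin{proof}
Consider simplicial sets whose set of $n$-simplices is $\N$ for every $n$. Such a simplicial set $S_x$ is given by a family $x$ of functions $\theta_x\colon\N\to\N$, one for each simplicial operator $\theta$. These families form a closed subset of a countable product of copies of the discrete space $\N$. Let $\mathcal X$ be the subspace of those $x$ for which $S_x$ is a sifted quasi-category. Every countable sifted quasi-category $S$ receives a final map from some $S_x$ with $x\in\mathcal X$, namely the projection from the product of $S$ with the nerve of $\omega$.

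For finite $K$, a map $K\to S_x$ is given by a finite tuple of natural numbers, its values on the non-degenerate simplices, subject to finitely many equations. That a given tuple defines such a map is a clopen condition on $x$. So is the condition that a given tuple defines an extension of it along $K\to L_l$. By Lemma~\ref{lem:tests}, $\mathcal X$ is a $G_\delta$ set. It is thus a non-empty Polish space, and so a continuous image of $\N^\N$ \cite[Theorems~3.11 and~7.9]{Kec95}. The space $\N^\N$ is covered by the compact sets $\prod_n\{0,\dots,f(n)\}$, where $f$ runs through the finite modifications of the members of a dominating set. Hence $\mathcal X$ is covered by at most $\dd$ compact sets. It suffices to find, for each compact $C\subseteq\mathcal X$, one countable sifted quasi-category with a final map to $S_x$ for every $x\in C$.

For a clopen subset $W$ of $C$, let $\Gamma(W)$ be the simplicial set whose $n$-simplices are the locally constant functions $\gamma\colon W\to\N$, with $(\theta\gamma)(x)=\theta_x(\gamma(x))$. It is countable, since $W$ is compact and has only countably many clopen subsets. The functor $\Gamma$ takes finite disjoint unions to products.

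We claim that $\Gamma(W)$ passes each test of Lemma~\ref{lem:tests}. A map $K\to\Gamma(W)$ is a locally constant family of tuples defining maps $K\to S_x$. At each $x\in W$, choose an extension to some $L_l$. The same tuple defines an extension on a clopen neighbourhood of $x$. By compactness, we obtain a clopen partition $W=W_1\sqcup\dots\sqcup W_r$ and extensions $L_{l_i}\to\Gamma(W_i)$. For $l\ge l_1,\dots,l_r$, they combine to an extension $L_l\to\prod_i\Gamma(W_i)=\Gamma(W)$. Thus every $\Gamma(W)$ is a sifted quasi-category.

Finally, let $x\in C$, and consider the evaluation map $\Gamma(C)\to S_x$. The simplicial set $S_x$ is the filtered colimit of the $\Gamma(W)$ over the clopen neighbourhoods $W$ of $x$. Regard a vertex $s$ of $S_x$ as a constant function. Since $\Gamma(C)=\Gamma(C\setminus W)\times\Gamma(W)$, we have
\[
\Gamma(C)\times_{S_x}(S_x)_{s/}\ \cong\ \colim_{W\ni x}\ \Gamma(C)\times_{\Gamma(W)}\Gamma(W)_{s/}\ \cong\ \colim_{W\ni x}\ \Gamma(C\setminus W)\times\Gamma(W)_{s/} .
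\]
In each term, the first factor is sifted and the second has an initial object. All terms are therefore weakly contractible, and so is their filtered colimit. Hence the evaluation map is final.
\end{proof}

\begin{theorem}
Read (E) and (P) as statements about $\infty$-categories. Some set of $\dd$ countable sifted quasi-categories has both properties. A set of sifted quasi-categories of size less than $\dd$ has neither.
\end{theorem}

\begin{proof}
Let $S$ be a sifted quasi-category. For each test of Lemma~\ref{lem:tests} and each map $K\to S$, choose an extension. Closing finite sets of simplices under these choices and the simplicial operators exhibits $S$ as a directed union of countable sifted quasi-categories. Hence the set in Proposition~\ref{prop:higher} satisfies (E) and (P).

Now let $\Phi$ have size less than $\dd$. For $U\in\Phi$, the homotopy category $\mathrm hU$ is sifted: the connected simplicial set $U_{a/}\times_UU_{b/}$ maps to the nerve of the category of cospans from $a$ and $b$ in $\mathrm hU$, surjectively on vertices. By Theorem~\ref{thm:lower}, there is $\eps$ such that all these categories $\mathrm hU$ are $\eps$-slow. The homotopy category of a filtered quasi-category is filtered, so it is $\eps$-slow as well.

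In an ordinary category, colimits of shape $U$ are the same as colimits of shape $\mathrm hU$. Moreover, the nerve of $\A_\eps$ is a sifted quasi-category by Lemma~\ref{lem:sifted}. Therefore the category $\mathscr T$ and the functor $\chi$ from the proof of Proposition~\ref{prop:fail} also refute (E) and (P) for $\infty$-categories.
\end{proof}

For ordinary categories, Chen's theorem \cite{Che21} shows that assuming pullbacks lowers the number of shapes needed in (E) from $\dd$ to one. We have not determined which other limits have such an effect.

\begin{openproblem}
For which classes $\Psi$ of limits is there a countable set $\Phi$ of countable sifted categories such that every $\Psi$-complete category with filtered colimits and $\Phi$-colimits has sifted colimits?
\end{openproblem}

\section*{Use of generative AI}
This paper was produced by an AI system. Its proofs have not been independently refereed or formally verified.

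\end{document}
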